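\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ld}{\operatorname{diam}_{\Z}}
\newcommand{\bor}{\beta_{\Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Equality in the Discrete Borsuk Theorem]{The Equality Case in the Discrete Borsuk Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C07, 52B20; Secondary 52C17, 11H06}
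\keywords{lattice diameter, discrete Borsuk problem, lattice-convex sets, residue classes, lattice cubes}

\begin{document}

\begin{abstract}
A finite subset of $\Z^d$ with at least two points splits into at most $2^d$ parts of smaller lattice diameter. Brose, De Loera, Lopez-Campos, and Torres conjectured that $2^d$ parts are needed exactly when the convex hull is a lattice cube. This fails without a convexity assumption, and it fails for lattice diameter one. We prove it in every dimension for lattice-convex sets of lattice diameter at least three. For lattice diameter two we prove it in dimensions at most three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For $x,y\in\Z^d$, the \emph{lattice length} of the segment $[x,y]$ is the greatest common divisor of the coordinates of $x-y$. The \emph{lattice diameter} $\ld X$ of a bounded set $X\subseteq\R^d$ that meets $\Z^d$ is the largest lattice length of a segment with endpoints in $X\cap\Z^d$. If $S\subseteq\Z^d$ is finite and has at least two points, its \emph{lattice Borsuk number} $\bor(S)$ is the least number of parts in a partition of $S$ into sets of smaller lattice diameter. Brose, De Loera, Lopez-Campos, and Torres \cite{BDLT} proved that
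\begin{equation}\label{eq:borsuk}
    \bor(S)\leq2^d;
\end{equation}
see also the later version with Averkov \cite[Section~5]{ABDLT}. Call a polytope a \emph{lattice cube of side $m$} if it is the image of $[0,m]^d$ under an affine automorphism of $\Z^d$. In \cite{BDLT} it was conjectured that
\begin{equation}\label{eq:conjecture}
    \bor(S)=2^d\quad\Longleftrightarrow\quad\conv(S)\text{ is a lattice cube}.
\end{equation}

Two restrictions are necessary, as an elementary example shows. We claim no novelty for it. For $d\geq2$, put
\begin{equation}\label{eq:example}
    T=\{(0,0),(1,0),(0,1),(-1,-1)\}\times\{0,1\}^{d-2}.
\end{equation}
Any two of the $2^d$ points of $mT$ span a segment of lattice length $m$, so $mT$ violates \eqref{eq:conjecture} for every positive integer $m$. For $m=1$, the set is \emph{lattice-convex}, meaning that $T=\conv(T)\cap\Z^d$. For $m\geq2$, passing to the convex hull increases the lattice diameter. The question that remains is whether \eqref{eq:conjecture} holds when
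\begin{equation}\label{eq:same-diameter}
    \ld S=\ld\conv(S)\geq2.
\end{equation}
The equality in \eqref{eq:same-diameter} holds for every lattice-convex set.

The closest earlier result is planar. Xue \cite[Corollary~3.3]{Xue} showed, for $m\geq3$, that a lattice polygon whose lattice points are distinct modulo $m+1$ and include four points congruent modulo $m$ is a lattice square. This gives the case $d=2$ of the following theorem. His argument rests on a longest-chord lemma of B\'ar\'any and F\"uredi \cite{BF} and on a planar transference inequality. Our threshold is the same in every dimension.

\begin{theorem}[Equality case]\label{thm:main}
Let $S\subseteq\Z^d$ be finite, and suppose that $\ld S=\ld\conv(S)=m$ with $m\geq3$. Then $\bor(S)=2^d$ if and only if $\conv(S)$ is a lattice cube of side $m$. The same holds for $m=2$ if $d\leq3$.
\end{theorem}

The case $m=2$, $d\geq4$ is not settled here. Theorem~\ref{thm:main} follows from a gap between the unit cube, whose $k$th dilate has lattice diameter $k$, and all other lattice polytopes that meet every parity class.

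\begin{theorem}[Diameter gap]\label{thm:gap}
Let $Q\subseteq\R^d$ be a lattice polytope that meets every coset of $2\Z^d$ in $\Z^d$. If $Q$ is not a lattice cube of side one, then
\begin{equation}\label{eq:gap}
    \ld(kQ)\geq\left\lfloor\frac{4k}{3}\right\rfloor
\end{equation}
for all positive integers $k$.
\end{theorem}

By Section~\ref{sec:preliminaries}, equality in \eqref{eq:borsuk} places a dilated complete residue system modulo $2$ inside $S$. The main case is that the convex hull $Q$ of this system has no further lattice points. If $Q$ is not a cube, it then has a triangular face (Lemma~\ref{lem:triangle}), and this face produces a lattice point outside $Q$ in a homothetic copy of ratio $3/2$ (Proposition~\ref{prop:outside}). Among such points, one nearest to $Q$ determines a direction in which $Q$ contains one lattice step and $3Q$ contains four (Lemma~\ref{lem:nearest}). Sums of these two segments prove \eqref{eq:gap}. In Section~\ref{sec:counting}, a residue count modulo $m+1$ identifies $\conv(S)$.

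\section{Preliminaries}\label{sec:preliminaries}

We write $x\equiv y\pmod q$ for $x-y\in q\Z^d$, and $kX$ for the dilate $\{kx:x\in X\}$. If $Q$ is convex, then $jQ+kQ=(j+k)Q$ for $j,k\geq0$. A \emph{unit cube} is a lattice cube of side one. A \emph{parity system} is a subset of $\Z^d$ with exactly one point in each class modulo $2$.

Two distinct points that are congruent modulo $q$ span a segment of lattice length at least $q$. Hence
\begin{equation}\label{eq:rabinowitz}
    |X\cap\Z^d|\leq(\ld X+1)^d,
\end{equation}
as observed by Rabinowitz \cite{Rabinowitz}. The next lemma restates the structure behind \eqref{eq:borsuk}; compare \cite[Section~5]{ABDLT}.

\begin{lemma}[Residue-class reduction]\label{lem:classes}
Let $S\subseteq\Z^d$ be finite, with $\ld S=m\geq1$. Then $\bor(S)=2^d$ if and only if $x+mF\subseteq S$ for some $x\in\Z^d$ and some parity system $F$.
\end{lemma}

\begin{proof}
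Two distinct points of $S$ span a segment of lattice length $m$ exactly when they are congruent modulo $m$. Thus a subset has smaller lattice diameter exactly when it contains at most one point from each class modulo $m$. It follows that $\bor(S)$ is the largest number of points of $S$ in one class.

Write the points of $S$ in a class as $x+mF$ with $F\subseteq\Z^d$. No two points of $S$ are congruent modulo $2m$, so the points of $F$ are distinct modulo $2$. Therefore $|F|\leq2^d$, with equality exactly when $F$ is a parity system.
\end{proof}

We use two published results. First, a polytope all of whose two-dimensional faces are centrally symmetric is a zonotope, that is, a Minkowski sum of segments \cite[Theorem~3.5.2]{Schneider}. A polygon counts here as a face of itself.

The second is needed only for $m=2$. For a three-dimensional lattice polytope $Q$, there are nonnegative integers $h_0=1,h_1,h_2,h_3$ such that
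\begin{equation}\label{eq:ehrhart}
    |kQ\cap\Z^3|=\sum_{i=0}^{3}h_i\binom{k+3-i}{3}\qquad(k\in\Z_{>0}),
\end{equation}
and $h_3$ is the number of interior lattice points of $Q$ \cite[Chapters~3 and~4]{BR}. Hibi's lower bound theorem \cite{Hibi} gives
\begin{equation}\label{eq:hibi}
    h_3>0\quad\Longrightarrow\quad h_2\geq h_1.
\end{equation}

\section{Parity systems and triangular faces}\label{sec:faces}

In this section, $Q$ is a lattice polytope for which $F=Q\cap\Z^d$ is a parity system. The lattice points of a $j$-dimensional affine subspace spanned by lattice points form a coset of a direct summand of $\Z^d$ of rank $j$. They therefore meet exactly $2^j$ classes modulo $2$. In particular, $\dim Q=d$, and a two-dimensional face of $Q$ contains at most four lattice points.

\begin{lemma}[A triangular face]\label{lem:triangle}
If $Q$ is not a unit cube, then some two-dimensional face of $Q$ is a triangle.
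\end{lemma}

\begin{proof}
Suppose that no two-dimensional face is a triangle. Every such face is then a quadrilateral whose only lattice points are its vertices. By Pick's theorem, the four triangles spanned by triples of these vertices have equal areas. Hence opposite sides are parallel, and the face is a parallelogram.

It follows that $Q$ is a zonotope. Write
$$Q=q+[0,v_1]+\cdots+[0,v_n],$$
where the nonzero vectors $v_i$ are pairwise nonparallel and lie in a common open half-space. Then $q$ is a vertex of $Q$ and each $v_i$ is an edge vector, so all of them belong to $\Z^d$. We may assume that $v_1,\ldots,v_d$ are linearly independent. The points
$$q+\sum_{i\in I}v_i\qquad(I\subseteq\{1,\ldots,d\})$$
are $2^d$ distinct points of $F$, and so they exhaust $F$. Thus $Q=\conv(F)$ is the parallelotope spanned at $q$ by $v_1,\ldots,v_d$. Its only lattice points are its vertices, so $v_1,\ldots,v_d$ form a basis of $\Z^d$ and $Q$ is a unit cube.
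\end{proof}

For $e\in F$, put
\begin{equation}\label{eq:homothet}
    Q_e:=\{u\in\R^d:e+2u\in3Q\}=e+\tfrac32(Q-e).
\end{equation}
This is a polytope containing $Q$. Lattice points of such polytopes arise from triples in $F$. Given $a,b,c\in F$, let $e$ be the point of $F$ with $e\equiv a+b+c\pmod2$. Then
\begin{equation}\label{eq:triple}
    u=\frac{a+b+c-e}{2}\in Q_e\cap\Z^d.
\end{equation}

\begin{proposition}[A lattice point outside]\label{prop:outside}
If $Q$ is not a unit cube, then $Q_e\setminus Q$ contains a lattice point for some $e\in F$.
\end{proposition}

\begin{proof}
Let $G$ be a triangular face of $Q$, with vertices $a,b,z$.

Suppose first that $G\cap\Z^d=\{a,b,z\}$, and apply \eqref{eq:triple} with $c=z$. Since $a,b,z$ are distinct modulo $2$, the point $e$ is congruent to none of them. Hence $e\notin G$. On the other hand,
$$\frac13e+\frac23u=\frac{a+b+z}{3}\in G.$$
As $G$ is a face, $u\in Q$ would force $e\in G$. Therefore $u\notin Q$.

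Otherwise $G$ contains a fourth lattice point $c$. The points $a,b,c,z$ represent the four classes modulo $2$ that meet $\aff G$, so $a+b+c\equiv z\pmod2$. Thus $e=z$ in \eqref{eq:triple}, and $u\in\aff G$. Let $\varphi$ be the affine function on $\aff G$ with $\varphi(a)=\varphi(b)=0$ and $\varphi(z)=1$. It is nonnegative on $G$, and $\varphi(c)<1$. Hence
$$\varphi(u)=\frac{\varphi(c)-1}{2}<0.$$
Since $Q\cap\aff G=G$, we again have $u\notin Q$.
\end{proof}

\section{Lattice segments in dilates}\label{sec:segments}

We next turn the point of Proposition~\ref{prop:outside} into two parallel lattice segments. The device is to take the midpoint of an outside point and its parity representative. Averkov and Schymura \cite{AS} use this device to study relaxation complexity.

\begin{lemma}[Two parallel segments]\label{lem:nearest}
Let $Q$ be a lattice polytope, other than a unit cube, for which $F=Q\cap\Z^d$ is a parity system. There are $g,p\in\Z^d$ and $v\in\Z^d\setminus\{0\}$ such that
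\begin{equation}\label{eq:two-segments}
    [g,g+v]\subseteq Q,\qquad[p,p+4v]\subseteq3Q.
\end{equation}
\end{lemma}

\begin{proof}
Choose $e$ as in Proposition~\ref{prop:outside}. Among the finitely many lattice points of $Q_e\setminus Q$, let $u$ have the least Euclidean distance from $Q$. Let $g$ be the point of $F$ congruent to $u$ modulo $2$, and write $u=g+2v$. Then $v\in\Z^d\setminus\{0\}$.

The lattice point $g+v$ is the midpoint of $g$ and $u$, so it lies in $Q_e$. Distance from a convex set is a convex function, and therefore
$$\dist(g+v,Q)\leq\tfrac12\dist(u,Q)<\dist(u,Q).$$
The choice of $u$ gives $g+v\in Q$, which is the first inclusion.

Put $p=e+2g$. Then $p\in3Q$ because $e,g\in Q$, and $p+4v=e+2u\in3Q$ because $u\in Q_e$. This is the second inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $Q$ has more than $2^d$ lattice points, then $\ld Q\geq2$ by \eqref{eq:rabinowitz}, and $\ld(kQ)\geq2k$. Otherwise $Q\cap\Z^d$ is a parity system, and Lemma~\ref{lem:nearest} applies. Write $k=3j+i$ with $i\in\{0,1,2\}$. By \eqref{eq:two-segments}, the polytope $kQ=j(3Q)+iQ$ contains both lattice points
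$$jp+ig,\qquad jp+ig+(4j+i)v.$$
Hence $\ld(kQ)\geq4j+i=\lfloor4k/3\rfloor$.
\end{proof}

\section{Counting residues in the extremal sets}\label{sec:counting}

The bound \eqref{eq:gap} exceeds $k$ as soon as $k\geq3$. To treat $k=2$ in low dimensions, we first express the case $k=3$ as a lattice-point count.

\begin{corollary}[The third dilate]\label{cor:third}
Let $Q\subseteq\R^d$ be a lattice polytope that meets every class modulo $2$. Then $|3Q\cap\Z^d|\geq4^d$, with equality if and only if $Q$ is a unit cube.
\end{corollary}

\begin{proof}
Given $x\in\Z^d$, choose lattice points $a,b\in Q$ with $a\equiv x$ and $b\equiv(x-a)/2$ modulo $2$. Then $a+2b\in3Q$ and $a+2b\equiv x\pmod4$. Thus $3Q$ meets all $4^d$ classes modulo $4$.

If $Q$ is not a unit cube, Theorem~\ref{thm:gap} and convexity give five consecutive lattice points on a line in $3Q$. The first and last are congruent modulo $4$, so the inequality is strict. For a unit cube it is an equality.
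\end{proof}

\begin{lemma}[The second dilate]\label{lem:second}
Let $d\leq3$, and let $Q\subseteq\R^d$ be a lattice polytope that meets every class modulo $2$. If $\ld(2Q)\leq2$, then $Q$ is a unit cube.
\end{lemma}

\begin{proof}
We have $\ld Q\leq1$. By \eqref{eq:rabinowitz}, it follows that $|Q\cap\Z^d|=2^d$ and $|2Q\cap\Z^d|\leq3^d$. The polytope $Q'=Q\times[0,1]^{3-d}$ meets every class modulo $2$ in $\Z^3$, and
$$|Q'\cap\Z^3|=8,\qquad|2Q'\cap\Z^3|\leq27.$$
Apply \eqref{eq:ehrhart} to $Q'$. The case $k=1$ gives $h_1=4$, and the case $k=2$ gives $26+h_2\leq27$. Thus $h_2\leq1$, and \eqref{eq:hibi} forces $h_3=0$. Consequently
$$|3Q'\cap\Z^3|=20+10h_1+4h_2+h_3\leq64.$$
By Corollary~\ref{cor:third}, $Q'$ is a unit cube. Its face $Q\times\{0\}$ is then a unit cube in its own lattice $\Z^d\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P=\conv(S)$. If $P$ is a lattice cube of side $m$, its vertices belong to $S$ and form a set $x+mF$ with $F$ a parity system. Lemma~\ref{lem:classes} gives $\bor(S)=2^d$.

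Conversely, suppose that $\bor(S)=2^d$. Choose $x$ and $F$ as in Lemma~\ref{lem:classes}, and put $Q=\conv(F)$. Then $x+mQ\subseteq P$, so
$$\ld(mQ)\leq\ld P=m.$$
If $m\geq3$, then $\lfloor4m/3\rfloor>m$, and Theorem~\ref{thm:gap} shows that $Q$ is a unit cube. If $m=2$ and $d\leq3$, Lemma~\ref{lem:second} gives the same conclusion.

We finish by counting, as in the planar argument of \cite[Corollary~3.3]{Xue}. The cube $x+mQ$ contains $(m+1)^d$ lattice points, and by \eqref{eq:rabinowitz} the polytope $P$ contains no more. Hence $S\subseteq x+mQ$, and $P=x+mQ$.
\end{proof}

\begin{remark}\label{rem:constant}
The constant $4/3$ in Theorem~\ref{thm:gap} cannot be replaced by a constant larger than $3/2$ in any dimension $d\geq2$. Let $\Delta$ be the triangle with vertices $(1,0)$, $(0,1)$, and $(-1,-1)$. The hexagon $\frac23(\Delta-\Delta)$ is given by
$$|x+y|\leq2,\qquad|2x-y|\leq2,\qquad|x-2y|\leq2,$$
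and the origin is its only interior lattice point. For $Q=\conv(T)=\Delta\times[0,1]^{d-2}$, with $T$ as in \eqref{eq:example}, we therefore have $\ld(kQ)\leq3k/2$ for all $k$. If \eqref{eq:gap} holds with $\lfloor3k/2\rfloor$ on the right, then the proof of Theorem~\ref{thm:main} also covers $m=2$ in every dimension.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ABDLT}
G.~Averkov, A.~E.~Brose, J.~A.~De~Loera, G.~Lopez-Campos, and A.~J.~Torres,
\emph{On lattice diameter segments: algorithms and structure},
arXiv:2508.20009, revised version of \cite{BDLT}.

\bibitem{AS}
G.~Averkov and M.~Schymura,
\emph{Complexity of linear relaxations in integer programming},
Math. Program. \textbf{194} (2022), 191--227.

\bibitem{BF}
I.~B\'ar\'any and Z.~F\"uredi,
\emph{On the lattice diameter of a convex polygon},
Discrete Math. \textbf{241} (2001), 41--50.

\bibitem{BR}
M.~Beck and S.~Robins,
\emph{Computing the Continuous Discretely}, 2nd ed.,
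Springer, New York, 2015.

\bibitem{BDLT}
A.~E.~Brose, J.~A.~De~Loera, G.~Lopez-Campos, and A.~J.~Torres,
\emph{On lattice diameter segments and a discrete Borsuk problem},
arXiv:2508.20009v1, 2025.

\bibitem{Hibi}
T.~Hibi,
\emph{A lower bound theorem for Ehrhart polynomials of convex polytopes},
Adv. Math. \textbf{105} (1994), 162--165.

\bibitem{Rabinowitz}
S.~Rabinowitz,
\emph{A theorem about collinear lattice points},
Utilitas Math. \textbf{36} (1989), 93--95.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\bibitem{Xue}
F.~Xue,
\emph{The discrete monotonicity property in rank two},
arXiv:2610.39026, 2026.

\end{thebibliography}

\end{document}
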